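\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathbb E}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Sharp heat kernel estimates]{Schr\"odinger type operators with unbounded coefficients: Sharp heat kernel estimates and the optimal ground state bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the heat kernel $k$ of $\A=(1+|x|^\alpha)\Delta-|x|^\beta$ in $\R^N$, for $N\ge1$, $\alpha\ge0$ and $\beta>0$. We determine the best function $\CC(t)$ in the ground state bound $k(t,x,y)\le \CC(t)e^{\lambda_0t}\phi(x)\phi(y)/(1+|y|^\alpha)$. It is infinite if $\beta\le 2-\alpha$ and comparable to an explicit power of $t$, for small $t$, if $\beta\le\alpha-2$. If $\beta>|\alpha-2|$ we find it up to a factor $1+o(1)$. In the last range we also prove matching upper and lower estimates on the diagonal, and two-sided estimates for all $x,y$ which have the exact exponent and differ only by a power of $t$.
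\end{abstract}

\maketitle

\section{Introduction}
Let $N\ge1$, $\alpha\ge0$, $\beta>0$, and consider the operator
\[
\A u=a\Delta u-Vu,\qquad a(x)=1+|x|^\alpha,\qquad V(x)=|x|^\beta,\qquad x\in\R^N .
\]
We denote by $k$ its heat kernel, by $\lambda_0<0$ its largest eigenvalue and by $\phi$ the ground state.

For $N>2$, $\alpha\in[0,2)$ and $\beta>2$, Lorenzi and Rhandi \cite[Thm. 3.5]{LR} proved that
\begin{equation}\label{LR}
k(t,x,y)\le \frac{Ce^{\lambda_0t}e^{ct^{-b'}}f_0(x)f_0(y)}{1+|y|^\alpha},\qquad t>0,\quad |x|,|y|\ge1,
\end{equation}
for every $b'>\frac{\beta+2}{\beta-2}$. Here
\[
f_0(x)=|x|^{\frac{\alpha-\beta}4-\frac{N-1}2}e^{-d(|x|)},\qquad d(r)=\int_0^r\sqrt{V/a}\,ds .
\]
The case $\alpha=0$ goes back to Davies and Simon \cite{DS,D}.

For $N>2$, $\alpha\ge2$ and $\beta>\alpha-2$, Canale, Rhandi and Tacelli \cite{CRT} obtained the ground state bound with $b'=\frac{\beta-\alpha+2}{\beta+\alpha-2}$ and an unspecified $c$. Other upper bounds are given in \cite{CT,CKPR} and, for $\beta=\alpha-2$, in \cite{DMT}. When $V=0$, $\alpha>2$ and $N>2$, the optimal power of $t$ was found by Metafune and Spina \cite{MS}. For $\Delta-V$ with a confining potential, two-sided estimates are due to Sikora \cite{Sik} on the diagonal, and to Chen and Wang \cite{CW} and Baraniewicz and Kaleta \cite{BK} globally. Their upper and lower bounds have different constants in the exponent. Recent criteria for the existence of a ground state bound can be found in \cite{SO}.

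To describe our results, put
\[
\kappa=\frac{\alpha+\beta}2-1,\qquad \xi=\frac{\beta-\alpha}2+1,\qquad b=\frac\xi\kappa\quad(\text{if }\kappa>0).
\]
Then $\kappa+\xi=\beta$, and $\beta>|\alpha-2|$ means that $\kappa,\xi>0$. Further, put
\[
q(t,x,y)=\frac{a(y)k(t,x,y)}{e^{\lambda_0t}\phi(x)\phi(y)},\qquad \CC(t)=\sup_{x,y\in\R^N}q(t,x,y).
\]
When $\kappa,\xi>0$, $\phi$ is comparable to $f_0$ for $|x|\ge1$, so $\CC(t)$ describes the best time factor in a bound like \eqref{LR}.

Our first result (Theorem \ref{thm-best}) determines $\CC$ for all $N,\alpha,\beta$. If $\beta\le2-\alpha$, then $\CC\equiv\infty$. If $\beta\le\alpha-2$, then $\CC(t)$ is comparable to an explicit power of $t$ for $t\le1$. If $\beta>|\alpha-2|$, then, as $t\to0$,
\[
\CC(t)\sim K_*\,t^{-1-\frac{Nb}2}e^{G(t,\infty)},\qquad G(t,\infty)\sim c_*t^{-b}.
\]
The constants $K_*$ and $c_*$ are given in \eqref{const}, and
\begin{equation}\label{G}
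G(t,r)=\max_{E\ge0}\{F(E,r)-Et\},\qquad
F(E,r)=2\int_0^r\frac{\sqrt V-\sqrt{(V-E)_+}}{\sqrt a}\,ds .
\end{equation}

For $\beta>|\alpha-2|$ we also estimate the kernel pointwise. By Theorem \ref{thm-diag},
\begin{equation}\label{diag}
q(t,x,x)\asymp t^{-\frac N2}\big(t+\jb x^{-\kappa}\big)^{\frac{N(1-b)}2-1}e^{G(t,|x|)},\qquad 0<t\le1,\quad x\in\R^N .
\end{equation}
Up to a constant factor, this gives the best possible bound of the form $a(y)k(t,x,y)\le g(t,x)g(t,y)$. Off the diagonal we use the action
\begin{equation}\label{S}
S(t,x,y)=\inf\Big\{\int_0^t\Big(\frac{|\dot\gamma|^2}{4a(\gamma)}+V(\gamma)\Big)ds:\ \gamma(0)=x,\ \gamma(t)=y\Big\}.
\end{equation}
Theorem \ref{thm-off} states that, for $0<t\le1/2$ and all $x,y\in\R^N$,
\begin{equation}\label{off}
t^{C}\le \frac{a(y)\,k(t,x,y)}{(\jb x\jb y)^{\frac{\alpha-\beta}4-\frac{N-1}2}\,e^{-S(t,x,y)}}\le t^{-C},
\end{equation}
and that $q\asymp1$ for $t\ge1/2$. For $\alpha=0$ we sharpen \eqref{off} to an asymptotic formula, uniform in $x,y$ (Theorem \ref{thm-zero}). For $\alpha>0$ we do not determine the exact prefactor off the diagonal.

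The diagonal estimates rest on Laplace's method on Wiener space, which is classical for fixed endpoints (see \cite{DT,Sim}). Here it is made uniform up to infinity. The use of the action as an exponential weight comes from Li and Yau \cite{LY}; see also \cite[Chpt. 3]{D}. For $\beta\le\alpha-2$ we use Nash and Hardy inequalities, as in \cite{MS}.

Section \ref{s2} collects the basic properties of $k$ and $\phi$. Section \ref{s3} treats the diagonal and the function $\CC$, and Section \ref{s4} treats arbitrary $x,y$. The uniform version of Laplace's method is proved in the appendix.

\begin{notation}
Unless otherwise stated, $C,c$ are positive constants which depend only on $N,\alpha,\beta$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$, and $f\sim g$ if $f/g\to1$. We set $\jb x=(1+|x|^2)^{1/2}$ and, for $s\in[0,t]$, $\bar s=\min\{s,t-s\}$. Radial functions are identified with their profiles. The ball with center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. Finally, $a_\infty=\lim_{r\to\infty}r^{-\alpha}a(r)$, which is $2$ if $\alpha=0$ and $1$ otherwise.
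\end{notation}

\section{Preliminary results}\label{s2}

\subsection{The kernel}
Let $d\mu=a^{-1}dx$. We realize $\A$ in $L^2(\mu)$ through the closure of the form $\int|\nabla u|^2dx+\int Vu^2d\mu$ on $C_c^\infty(\R^N)$. In the ranges considered in \cite{LR,CRT} this gives the same semigroup as there (see Section 3 of those papers).

The kernel with respect to $\mu$ is $k_\mu(t,x,y)=a(y)k(t,x,y)$. It is positive, continuous and symmetric, and $\int k_\mu(t,x,\cdot)\,d\mu\le1$. It is the increasing limit of the Dirichlet kernels of the balls $B_n$. Comparison and energy arguments on unbounded sets are understood to be carried out for these kernels first. Since $V\to\infty$, the resolvent is compact, $\lambda_0$ is simple, and $\phi$ is positive, radial and of class $C^2$.

Let $dm=\phi^2d\mu$. Then $dm_{s,x}=q(s,x,\cdot)\,dm$ is a probability measure, and
\begin{equation}\label{CK}
q(t,x,y)=\iint q(t-2s,z,z')\,dm_{s,x}(z)\,dm_{s,y}(z'),\qquad 0<2s<t .
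\end{equation}
Hence $\sup q(t,\cdot,\cdot)$ is nonincreasing in $t$ and $\inf q(t,\cdot,\cdot)$ is nondecreasing. The semigroup law and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
q(t,x,y)^2\le q(t,x,x)q(t,y,y),\qquad q(t,x,x)\ge 1/m(\R^N).
\end{equation}

On $B_2(x)$ the function $a/a(x)$ is bounded above and below and H\"older continuous, uniformly in $x$. So two classical local estimates (see \cite[Chpt. 5]{SC}) apply after rescaling. First, if $\delta\le1$ and $u\ge0$ solves $u_t=\A u$ in $Z=(t-\delta^2/a(x),t]\times B_\delta(x)$, then
\begin{equation}\label{L1}
u(t,x)\le Ca(x)\delta^{-N-2}\iint_Z u\,dz\,ds .
\end{equation}
Second, if $s(a(x)+V(x))\le1$ and $|z-x|^2\le a(x)s$, then
\begin{equation}\label{L2}
k_\mu(s,x,z)\asymp a(x)^{1-\frac N2}s^{-\frac N2}.
\end{equation}

\subsection{Radial eigenfunctions}
Estimates like those in part (i) below appear in \cite{LR,CRT}.

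\begin{proposition}\label{prop-eig}
{\rm(i)} Let $\xi>0$ and let $\psi$ be a radial eigenfunction with eigenvalue $-E$. Fix $r_0$ with $V(r_0)>E$. Then there is $c_\psi\ne0$ such that, as $r\to\infty$,
\[
\psi(r)\sim c_\psi\, r^{-\frac{N-1}2}\Big(\frac aV\Big)^{\frac14}\exp\Big(-\int_{r_0}^r\sqrt{\frac{V-E}a}\,ds\Big),\qquad \frac{\psi'}\psi\sim-\sqrt{\frac Va}.
\]
{\rm(ii)} Let $\xi\le0$. Then $\phi(x)\asymp\jb x^{-\nu-\frac{N-2}2}$, where
\begin{equation}\label{nu}
\nu=\tfrac12|N-2|\ \text{ if }\xi<0,\qquad \nu=\sqrt{1+\tfrac14(N-2)^2}\ \text{ if }\xi=0 .
\end{equation}
\end{proposition}

\begin{proof}
(i) The function $v=r^{(N-1)/2}\psi$ solves $v''=(f+g)v$, where $f=(V-E)/a$ and $g=(N-1)(N-3)/(4r^2)$. The function $f^{-1/4}(f^{-1/4})''-gf^{-1/2}=O(r^{-1-\xi})$ is integrable at infinity. By the Liouville--Green theorem \cite[Chpt. 6, Thm. 2.1]{O} there is a solution $v_-\sim f^{-1/4}\exp(-\int\sqrt f)$ with $v_-'/v_-\sim-\sqrt f$, and a second one comparable to $f^{-1/4}\exp(\int\sqrt f)$. The latter grows faster than any power of $r$. As $\psi\in L^2(\mu)$, $v$ is a multiple of $v_-$.

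(ii) Here $\alpha>2$. In the variable $s=\log r$, the function $v=r^{(N-2)/2}\phi$ solves $v''=(\nu^2+O(e^{-cs}))v$. This equation has solutions $v_\pm$ which, with their derivatives, behave like $e^{\pm\nu s}$ if $\nu>0$, and like $s$ and $1$ if $\nu=0$ (see \cite[Chpt. XI, \S9]{H}).

Suppose that $v$ is not a multiple of $v_-$. If $\nu=(N-2)/2>0$, then $\phi$ has a positive limit at infinity. This contradicts the Sobolev inequality, which holds in the form domain. In the other cases $|\phi'|\asymp r^{\nu-N/2}$ for large $r$, which contradicts $\nabla\phi\in L^2(\R^N)$.
\end{proof}

If $\kappa,\xi>0$, then $(\sqrt V-\sqrt{V+\lambda_0})/\sqrt a=O(r^{-1-\kappa})$ is integrable at infinity. In this case we normalize $\phi$ by
\begin{equation}\label{phi}
\phi(r)\sim r^{-\frac{N-1}2}(a/V)^{\frac14}e^{-d(r)},\qquad r\to\infty .
\end{equation}

\section{Heat kernel estimates on the diagonal}\label{s3}
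In the first two subsections we assume that $\kappa,\xi>0$. With $\mathrm B$ denoting Euler's Beta function, we set
\begin{equation}\label{const}
\begin{gathered}
T_0=\frac{\mathrm B(\kappa/\beta,1/2)}{\beta\sqrt{a_\infty}},\qquad
T_1=\frac{\sqrt{a_\infty}\,\mathrm B(\xi/\beta,1/2)}{\beta},\\
c_*=\frac{T_0^{1+b}}b,\qquad
K_*=\Big(\frac{(1+b)T_0^{1+b}}{8\pi}\Big)^{\frac12}\Big(\frac{T_0^b}{4\pi T_1}\Big)^{\frac{N-1}2}.
\end{gathered}
\end{equation}

\subsection{The classical loop}
Fix $R_0\ge1$ such that $\alpha/a\le\kappa$ in $[R_0,\infty)$. For $0<E<V(r)$ let $r_E=E^{1/\beta}$ and
\[
T(E,r)=\partial_EF(E,r)=\int_{r_E}^r\frac{ds}{\sqrt{a(V-E)}}.
\]
This is the time that a classical path needs to go from radius $r$ to the turning point $r_E$ and back. We also set
\[
\tau=\int_{r_E}^r\frac{\sqrt a\,ds}{s^2\sqrt{V-E}},\qquad J=-2(V(r)-E)\,\partial_ET(E,r).
\]

\begin{lemma}\label{lem-loop}
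There is $t_0>0$ such that, for $t\le t_0$ and $r\ge4R_0$, the maximum in \eqref{G} is attained at a unique $E$. It satisfies $2R_0<r_E<r$, $T(E,r)=t$ and
\begin{equation}\label{loop1}
r_E^{-\kappa}\asymp t+r^{-\kappa},\qquad \tau\asymp t\,r_E^{\kappa-\xi},\qquad J\asymp t\,(r/r_E)^\beta .
\end{equation}
Moreover, as $t\to0$ and $tr^\kappa\to\infty$,
\begin{equation}\label{loop2}
t\sim T_0r_E^{-\kappa},\qquad \tau\sim T_1r_E^{-\xi},\qquad J\sim\frac{2\kappa}\beta\,t\,(r/r_E)^\beta .
\end{equation}
\end{lemma}

\begin{proof}
Substituting $s=r_Eu$ in $T$ and differentiating, we find
\begin{equation}\label{TE}
-\beta E\,\partial_ET=\int_{r_E}^r\Big(\kappa-\frac\alpha{2a}\Big)\frac{ds}{\sqrt{a(V-E)}}+\frac r{\sqrt{a(r)(V(r)-E)}} .
\end{equation}
So $T(\cdot,r)$ is strictly decreasing for $r_E\ge R_0$, and it tends to $0$ as $r_E\to r$. For $r_E\le2R_0$ we have $T\ge\int_{2R_0}^{4R_0}(aV)^{-1/2}ds$. The first assertions follow if $t_0$ is less than this integral.

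Put $z=r/r_E$. The same substitution gives
\[
t\asymp r_E^{-\kappa}\min\{1,\sqrt{z-1}\},\qquad \tau\asymp r_E^{-\xi}\min\{1,\sqrt{z-1}\}.
\]
By \eqref{TE},
\[
J\asymp(z^\beta-1)\big(t+r^{-\kappa}(1-z^{-\beta})^{-1/2}\big).
\]
Considering $z\le2$ and $z>2$ separately, we obtain \eqref{loop1}.

If $t\to0$ and $tr^\kappa\to\infty$, then $r_E\to\infty$ and $z\to\infty$. Now \eqref{loop2} follows from dominated convergence, \eqref{TE} and the identities
\[
\int_1^\infty\frac{u^{-\alpha/2}\,du}{\sqrt{u^\beta-1}}=\frac{\mathrm B(\kappa/\beta,1/2)}\beta,\qquad
\int_1^\infty\frac{u^{\alpha/2-2}\,du}{\sqrt{u^\beta-1}}=\frac{\mathrm B(\xi/\beta,1/2)}\beta .\qedhere
\]
\end{proof}

\subsection{Uniform asymptotics}

\begin{proposition}\label{prop-asym}
Let $\varepsilon=\min\{1,b\}/8$. As $t\to0$, uniformly in $r=|x|\ge4R_0$,
\begin{equation}\label{asym}
k_\mu(t,x,x)=(1+O(t^\varepsilon))\,\frac{r^{1-N}\sqrt{a(r)}}{(4\pi J)^{1/2}(4\pi\tau)^{(N-1)/2}}\,e^{-2d(r)+G(t,r)},
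\end{equation}
where $J$ and $\tau$ are evaluated at the energy $E$ of Lemma \ref{lem-loop}.
\end{proposition}

\begin{proof}
In the first three steps we prove \eqref{asym} for the Dirichlet kernel $k_\mu^\Omega$ of $\Omega=\{|x|>R_0\}$.

\emph{Step 1. Separation of variables.} Let $\rho(r)=\int_0^ra^{-1/2}ds$ and $\mathcal I=(\rho(R_0),\rho(\infty))$. Regard $W=V(r)$, $P=a(r)/r^2$ and $j=r^{(N-1)/2}a^{-1/4}$ as functions of $\rho\in\mathcal I$, and put $Q=j''/j$. Multiplication by $j$ transforms $\A$ in $\Omega$ unitarily into the operator $\partial_\rho^2-W-Q+P\Delta_{S^{N-1}}$ in $L^2(\mathcal I\times S^{N-1})$. Since $\partial_\rho=\sqrt a\,\partial_r$, we have $W''=\beta r^{\beta-2}a\,(\kappa+\frac\beta2-\frac\alpha{2a})$. Thus $W$ is convex, and
\begin{equation}\label{symb}
W''\asymp r^{2\kappa},\qquad P\asymp r^{\kappa-\xi},\qquad |Q|\le CP,\qquad
\frac{|W'''|}{W''}+\frac{|P'|}P\le C\sqrt P .
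\end{equation}
Doubling the radius corresponds to a $\rho$-distance comparable to $P^{-1/2}$.

Let $h(\tau)$ be the value on the diagonal of the heat kernel of $S^{N-1}$, with $h\equiv1$ if $N=1$. The function $h$ is nonincreasing, and $h(\tau)=(4\pi\tau)^{-(N-1)/2}(1+O(\tau))$ as $\tau\to0$. We expand in spherical harmonics and apply the Feynman--Kac formula to each of them. This gives
\begin{equation}\label{FK}
k_\mu^\Omega(t,x,x)=\frac{r^{1-N}\sqrt{a(r)}}{\sqrt{4\pi t}}\,
\EE\Big[e^{-\int_0^t(W+Q)(X_s)ds}\,h\Big(\int_0^tP(X_s)ds\Big);\ X\subset\mathcal I\Big].
\end{equation}
Here $X=\rho(r)+\eta$, and $\eta$ is the Brownian bridge on $[0,t]$ with variance $2s(t-s)/t$.

\emph{Step 2. The shift.} Let $\gamma$ solve $\ddot\gamma=2W'(\gamma)$ with $\gamma(t/2)=\rho_0:=\rho(r_E)$ and $\dot\gamma(t/2)=0$. Then $\dot\gamma^2=4(W(\gamma)-E)$, and $T(E,r)=t$ means that $\gamma(0)=\gamma(t)=\rho(r)$. The action of $\gamma$ is
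\[
\int_0^t\Big(\frac{\dot\gamma^2}4+W(\gamma)\Big)ds=Et+2\int_{r_E}^r\sqrt{\frac{V-E}a}\,ds=2d(r)-G(t,r).
\]
By the Cameron--Martin theorem, the expectation in \eqref{FK} equals
\[
e^{-2d(r)+G(t,r)}\,h(\tau)\,\EE\Big[H\,e^{-\int_0^tU(s,\eta_s)ds}\Big],
\]
where
\begin{gather*}
U(s,z)=W(\gamma_s+z)-W(\gamma_s)-W'(\gamma_s)z+Q(\gamma_s+z),\\
H=h(\tau)^{-1}\,h\Big(\int_0^tP(\gamma_s+\eta_s)ds\Big)\chi_{\{\gamma+\eta\subset\mathcal I\}} .
\end{gather*}
We set $U=\infty$ if $\gamma_s+z\notin\mathcal I$. Note that $\tau=\int_0^tP(\gamma_s)ds$.

\emph{Step 3. Laplace's method.} We check the hypotheses of Proposition \ref{prop-A} with $\omega=W''(\gamma)/2$. Let $r_s>2R_0$ be the radius corresponding to $\gamma_s$. Since $E\le r_s^\beta$,
\[
2\bar s=\int_{r_s}^r\frac{du}{\sqrt{a(V-E)}}\le\int_{r_s}^\infty\frac{u^{-\alpha/2}du}{\sqrt{u^\beta-r_s^\beta}}=Cr_s^{-\kappa}.
\]
So \eqref{symb} gives $0\le\omega\le C\bar s^{-2}$ and $c\bar s^{\,b}\le P(\gamma_s)\le C\bar s^{\,8\varepsilon-1}$. In particular $\tau\le Ct^{8\varepsilon}$.

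Let $|z|\le\bar s^{1/2-\varepsilon}$. Then $\sqrt{P(\gamma_s)}\,|z|\le C\bar s^{\,3\varepsilon}$. For small $t$ it follows that $\gamma_s+z\in\mathcal I$ and $P(\gamma_s+z)=(1+O(t^\varepsilon))P(\gamma_s)$. Taylor's formula gives
\[
|U(s,z)-\omega z^2|\le C\bar s^{-2}\,\bar s^{\,3\varepsilon}\,\bar s^{1-2\varepsilon}+C\bar s^{\,8\varepsilon-1}\le C\bar s^{\,\varepsilon-1}.
\]
With the events $\mathcal T_u$ of the appendix, we also get $H=1+O(t^\varepsilon)$ on $\mathcal T_{t/2}$ and $H\le Ch(cu^{1+b})\le Cu^{-C}$ on $\mathcal T_u$.

Now let $\gamma_s+z$ be any point of $\mathcal I$, and let $r'$ be its radius. If $r'\le2r_s$, convexity gives $U\ge Q(\gamma_s+z)\ge-C(1+P(\gamma_s))$. If $r'>2r_s$, we keep only the radii in $[r'/2,r']$ in the integral form of Taylor's remainder. This gives $U\ge c(r')^{\kappa+\xi}-C(r')^{\kappa-\xi}\ge-C$. In both cases $U\ge-C\bar s^{\,\varepsilon-1}$.

By Proposition \ref{prop-A}, $\EE[He^{-\int U}]=(1+O(t^\varepsilon))(t/\mathcal J(t))^{1/2}$, where $\ddot{\mathcal J}=2W''(\gamma)\mathcal J$, $\mathcal J(0)=0$ and $\dot{\mathcal J}(0)=1$.

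It remains to see that $\mathcal J(t)=J$. The functions $y_1=\partial\gamma/\partial\rho_0$ and $y_2=\dot\gamma/(2W'(\rho_0))$ solve the same equation and have Wronskian $1$. They are respectively even and odd about $t/2$, so $\mathcal J(t)=2y_1(t)y_2(t)$. We have $y_2(t)=\sqrt{V(r)-E}/W'(\rho_0)$. Differentiating $T(E,r)=t$ with respect to $\rho_0$, at fixed $t$, gives $y_1(t)=-W'(\rho_0)\sqrt{V(r)-E}\,\partial_ET$. Hence $\mathcal J(t)=J$, and \eqref{asym} holds for $k_\mu^\Omega$.

\emph{Step 4. Paths which reach $B_{R_0}$.} Let $|z|=R_0$. Extended by zero to $s\le0$, the function $k_\mu(s,z,\cdot)$ solves the heat equation for $\A$ outside $B_{2R_0}$. By \eqref{L1} it is bounded on $\partial B_{4R_0}$, uniformly in $s$ and $z$. Since $\A\phi\le0$, the maximum principle gives $k_\mu(s,z,y)\le C\phi(y)$ for $|y|\ge4R_0$.

For such $y$, the function $(k_\mu-k_\mu^\Omega)(\cdot,\cdot,y)$ is a solution in $\Omega$, with zero initial datum and boundary values at most $C\phi(y)$. A second use of the maximum principle gives
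\[
0\le k_\mu(t,x,x)-k_\mu^\Omega(t,x,x)\le C\phi(x)^2 .
\]
Put $u=t+r^{-\kappa}$, so that $t\le u\le2$. By Step 3, \eqref{loop1} and \eqref{phi},
\begin{equation}\label{main-size}
\frac{k_\mu^\Omega(t,x,x)}{\phi(x)^2}\asymp\Big(\frac ut\Big)^{\frac N2}u^{-1-\frac{Nb}2}e^{G(t,r)}.
\end{equation}
As $G\ge0$, this is at least $ct^{-1/2}$. Therefore $k_\mu(t,x,x)=(1+O(t^{1/2}))k_\mu^\Omega(t,x,x)$.
\end{proof}

\begin{theorem}\label{thm-diag}
If $N\ge1$ and $\beta>|\alpha-2|$, then \eqref{diag} holds.
\end{theorem}

\begin{proof}
Let $t_1>0$ be small. For $t\le t_1$ and $|x|\ge4R_0$, use \eqref{main-size} and the line following it. For $t\le t_1$ and $|x|\le4R_0$, both sides of \eqref{diag} are comparable to $t^{-N/2}$, by \eqref{L2} and $0\le G(t,r)\le2d(r)$.

Finally, $F(E,\infty)\le CE^{\xi/\beta}$ by scaling, so $G(t,r)\le Ct^{-b}$. Thus $\CC(t_1)<\infty$. By \eqref{CS} and the monotonicity of $\CC$, both sides of \eqref{diag} are comparable to $1$ for $t\in[t_1,1]$.
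\end{proof}

\subsection{The optimal ground state bound}

\begin{theorem}\label{thm-best}
Let $N\ge1$, $\alpha\ge0$ and $\beta>0$.
\begin{enumerate}
\item[\rm(i)] If $\beta>|\alpha-2|$ and $\phi$ is normalized by \eqref{phi}, then
\[
\CC(t)\sim K_*\,t^{-1-\frac{Nb}2}e^{G(t,\infty)},\qquad t\to0 .
\]
Moreover, $G(t,\infty)\le c_*t^{-b}$, and $G(t,\infty)\sim c_*t^{-b}$ as $t\to0$. The difference $c_*t^{-b}-G(t,\infty)$ vanishes if $\alpha=0$ and is bounded if $\beta<3\alpha-2$.
\item[\rm(ii)] If $\beta\le\alpha-2$, then, with $\nu$ as in \eqref{nu},
\[
\CC(t)\asymp t^{-n/2},\qquad 0<t\le1,\qquad n=\max\Big\{N,\,2+\frac{4\nu}{\alpha-2}\Big\}.
\]
\item[\rm(iii)] If $\beta\le2-\alpha$, then $\CC(t)=\infty$ for every $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Define $F_t$ as $F$, with $t^{\alpha/\kappa}+s^\alpha$ in place of $a(s)$. Define $F_0$ in the same way with $a_\infty s^\alpha$. By scaling,
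\[
t^b\,G(t,t^{-1/\kappa}R)=\max_{E\ge0}\{F_t(E,R)-E\},\qquad 0<R\le\infty .
\]
As $t\downarrow0$, $F_t$ increases to $F_0$. We have $\partial_EF_0(E,\infty)=T_0E^{-\kappa/\beta}$, whence $F_0(E,\infty)=\frac\beta\xi T_0E^{\xi/\beta}$ and $\max_E\{F_0(E,\infty)-E\}=c_*$. So $t^bG(t,\infty)$ increases to $c_*$, and it equals $c_*$ if $\alpha=0$. For $\alpha>0$,
\[
c_*t^{-b}-G(t,\infty)\le2\int_0^\infty\sqrt V\,(s^{-\alpha/2}-a^{-1/2})\,ds .
\]
The integral is finite if $\xi<\alpha$, that is, if $\beta<3\alpha-2$.

By \eqref{CS}, $\CC(t)=\sup_xq(t,x,x)$. Fix $\delta>0$. By \eqref{asym}, \eqref{loop2} and \eqref{phi}, there is $R$ such that, for small $t$,
\[
\bigg|\frac{q(t,x,x)}{K_*t^{-1-Nb/2}e^{G(t,|x|)}}-1\bigg|\le\delta,\qquad |x|\ge t^{-1/\kappa}R .
\]
Since $G(t,r)$ increases to $G(t,\infty)$ as $r\to\infty$, the supremum over these $x$ has the asserted size, up to a factor $1\pm\delta$.

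For the remaining $x$ we have $t^bG(t,|x|)\le\max_E\{F_0(E,R)-E\}$. This maximum is strictly less than $c_*$, because $F_0(E,R)<F_0(E,\infty)$ for $E>0$. By \eqref{diag}, these $x$ do not affect the supremum when $t$ is small.

(ii) The kernel $q$ belongs to the form $\mathcal E(u)=\int|\nabla u|^2\phi^2dx$ in $L^2(m)$, which has $C_c^1(\R^N)$ as a core. The norms below refer to $m$. Put $D=2+4\nu/(\alpha-2)$. For $\delta\in(0,1]$ put $R=\delta^{-2/(\alpha-2)}$.

For $|z|\le2R$ let $B^z$ be the ball with center $z$ and radius $c\delta\jb z^{\alpha/2}$. We choose $c$ so that this radius is at most $\jb z/2$. By Proposition \ref{prop-eig}(ii),
\[
m(B^z)\asymp\delta^N\big(\jb z^{1-\alpha/2}\big)^{D-N},\qquad\text{hence}\qquad \min_{|z|\le2R}m(B^z)\asymp\delta^n .
\]
On $B^z$ the functions $a$ and $\phi$ are comparable to constants. We apply the Poincar\'e inequality on the balls of a Besicovitch subcovering of $B_{2R}$ and sum. This gives
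\[
\int_{B_{2R}}u^2dm\le C\delta^2\mathcal E(u)+C\delta^{-n}\|u\|_1^2 .
\]
Outside $B_1$ we have $dm\asymp|x|^{-p}dx$, with $p=2\nu+N-2+\alpha>N$. Let $\zeta$ be a cutoff function, equal to $0$ in $B_R$ and to $1$ outside $B_{2R}$, with $|\nabla\zeta|\le2/R$. We apply Hardy's inequality $\int v^2|x|^{-p}dx\le C\int|\nabla v|^2|x|^{2-p}dx$ to $v=\zeta u$. Since $|x|^{2-\alpha}\le\delta^2$ for $|x|\ge R$, we obtain
\[
\int_{\R^N\setminus B_{2R}}u^2dm\le C\delta^2\mathcal E(u)+C\int_{B_{2R}}u^2dm .
\]
Thus $\|u\|_2^2\le C\delta^2(\mathcal E(u)+\|u\|_2^2)+C\delta^{-n}\|u\|_1^2$, an inequality which is trivial for $\delta>1$. Optimizing in $\delta$ gives
\[
\|u\|_2^{2+4/n}\le C(\mathcal E(u)+\|u\|_2^2)\|u\|_1^{4/n}.
\]
This Nash inequality implies that $\CC(t)\le Ct^{-n/2}$ for $t\le1$ (see \cite[Sect. 2.4]{D}).

Conversely, take $\delta=\sqrt t$ and a standard bump function $u$ on a ball with $m(B^z)\asymp\delta^n$. Then $\mathcal E(u)\le Ct^{-1}\|u\|_2^2$ and $\|u\|_2^2\asymp t^{-n/2}\|u\|_1^2$. The spectral theorem and Jensen's inequality give
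\[
\CC(t)\|u\|_1^2\ge\iint q(t,x,y)u(x)u(y)\,dm\,dm\ge\|u\|_2^2\,e^{-t\mathcal E(u)/\|u\|_2^2}.
\]
This is the lower bound.

(iii) Here $\kappa\le0$ and $\xi>0$. Take a normalized radial eigenfunction $\psi$ with eigenvalue $-E<\lambda_0$. For large $r$,
\[
(\sqrt{V+\lambda_0}-\sqrt{V-E})/\sqrt a\asymp r^{-1-\kappa},
\]
which is not integrable at infinity. So $|\psi|/\phi\to\infty$ by Proposition \ref{prop-eig}(i). Since $k_\mu(t,x,x)\ge e^{-Et}\psi(x)^2$, the claim follows.
\end{proof}

The proof of (i) shows that the supremum may be restricted to $|x|,|y|\ge1$ without changing the asymptotics. As $\CC$ is nonincreasing, we get the sharp form of \eqref{LR}.

\begin{corollary}
Let $N\ge1$ and $\beta>|\alpha-2|$. For $t>0$ and $|x|,|y|\ge1$,
\[
k(t,x,y)\le C\min\{t,1\}^{-1-\frac{Nb}2}\,e^{\lambda_0t+c_*t^{-b}}\,\frac{f_0(x)f_0(y)}{1+|y|^\alpha}.
\]
Estimate \eqref{LR} holds with $b'=b$ and any $c>c_*$. It fails if $b'<b$, and it fails if $b'=b$ and $c<c_*$.
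\end{corollary}

\section{Heat kernel estimates off the diagonal}\label{s4}
Throughout this section $\kappa,\xi>0$. We set
\[
I(t,x,y)=S(t,x,y)-d(|x|)-d(|y|),\qquad M=(2+|x|+|y|)/t .
\]

\subsection{Minimizing paths}
Let $L$ be the integrand in \eqref{S}. It dominates $|\frac{d}{ds}d(|\gamma|)|$, and $d(\infty)=\infty$. So minimizing sequences are bounded, and a minimizer $\gamma$ exists.

Put $r=|\gamma|$ and $p=\dot\gamma/(2a(\gamma))$. Varying the parametrization shows that there is a constant $E$ with
\begin{equation}\label{energy}
a(\gamma)|p|^2=V(\gamma)-E\quad\text{a.e. in }[0,t].
\end{equation}
Hence $\gamma$ is Lipschitz continuous. Where $\gamma\ne0$ it is smooth, and
\begin{equation}\label{ham}
\dot p=\nabla V(\gamma)-|p|^2\nabla a(\gamma).
\end{equation}
The angular momentum $\gamma\wedge p$ is constant, and it vanishes if $\gamma$ meets the origin. Let $\Lambda$ be its norm. We also define
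\begin{gather*}
E_*=\max\{-E,0\}+1/t,\qquad \ell=r+E_*^{-1/2},\\
A=1+\ell^\alpha,\qquad w_0=\ell^{-1}\sqrt{A(\ell^\beta+E_*)} .
\end{gather*}
For $t\le1$ we have $A\asymp a(\gamma)$ and $\ell^\beta+E_*\asymp V(\gamma)+E_*$.

\begin{lemma}\label{lem-min}
For $0<t\le1$, every minimizer has the following properties:
\begin{enumerate}
\item[\rm(i)] $|E|+\Lambda\le Ct^{-C}$;
\item[\rm(ii)] $\dot r(0)<0$ if $|x|\ge Ct^{-C}$;
\item[\rm(iii)] $\int_0^tw_0\,ds\le C\log M$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that, for every continuous $f\ge0$,
\begin{equation}\label{length}
\int_0^tf(r)|\dot\gamma|\,ds\le2\int_0^{\max r}f(u)\,du+\pi\sup_{u>0}uf(u).
\end{equation}
By Sard's theorem, almost every $u>0$ is a regular value of $r$. Suppose that such a value is taken at three consecutive times $s_1<s_2<s_3$ in $(0,t)$. Then $\dot r(s_1)\dot r(s_3)>0$. Let $O$ be an orthogonal map which interchanges $\gamma(s_1)$ and $\gamma(s_3)$, and replace $\gamma(s)$ by $O\gamma(s_1+s_3-s)$ in $[s_1,s_3]$. We obtain a minimizer with a corner at $s_1$, away from the origin. This is impossible, so almost every value is taken at most twice.

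If $\Lambda=0$, then $|\dot\gamma|=|\dot r|$ a.e. If $\Lambda\ne0$, then $\gamma$ is planar and its polar angle is monotone. The increment of the angle is at most $\pi$. Otherwise we could multiply it by a factor in $(-1,1)$, keep the endpoints and lower the action. Now \eqref{length} follows from the area formula.

If $E\le-1$, then $a(u)(V(u)-E)\ge c\jb u^{2+\kappa}|E|^{\kappa/\beta}$. We apply \eqref{length} with $f=\frac12(a(V-E))^{-1/2}$. By \eqref{energy} the left-hand side is $t$, so $t\le C|E|^{-\kappa/(2\beta)}$. Hence, in all cases, $E_*\le Ct^{-C}$.

\emph{Step 2.} Let $Y=\gamma\cdot p=r\dot r/(2a)$. By \eqref{energy} and \eqref{ham}, where $\gamma\ne0$ we have
\[
\dot Y=\Big(2-\frac{\alpha r^\alpha}a\Big)(V-E)+\beta V\ge\min\{\beta,2\xi\}V-\alpha E_* .
\]
So there is $R_*=CE_*^{1/\beta}\ge1$ such that $\dot Y\ge cr^\beta$ and $|Y|\le Cr^\xi$ whenever $r\ge R_*$.

Suppose that $r(s)\ge R_*$ and $Y(s)\ge0$. Then $r$ and $Y$ increase in $[s,t]$, and
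\[
t-s\le C\int_0^\infty\frac{dY}{\max\{r(s)^\beta,Y^{\beta/\xi}\}}\le Cr(s)^{-\kappa}.
\]
With $s=0$ this proves (ii). If $Y(s)\le0$, the same argument applies with time reversed. Therefore
\begin{equation}\label{KO}
r(s)\le\max\{R_*,C\bar s^{-1/\kappa}\},\qquad r(s)\le\max\{R_*,|x|,|y|\}\le M^C .
\end{equation}
Evaluating $E\le V(r)$ and $\Lambda\le r\sqrt{V(r)+E_*}$ at $s=t/2$, we get (i).

\emph{Step 3.} If $E\le-1/t$, then $V+E_*\le2(V-E)$, so $w_0\le C|\dot\gamma|/\ell$. In this case (iii) follows from \eqref{length} and \eqref{KO}.

If $E>-1/t$, then $E_*\le2/t$ and $R_*\le Ct^{-1/\kappa}$. For $r\le1$ we have $w_0\le C/t$. For $r\ge1$ we have
\[
w_0\le C\big(r^\kappa+t^{-1/2}r^{(\kappa-\xi)/2}\big)\le C(r^\kappa+1/t).
\]
By \eqref{KO}, $w_0\le C\min\{1/\bar s,M^C\}$, and (iii) follows again.
\end{proof}

Let $\theta=\min\{1,\kappa,\xi\}$ and $\Theta(x)=(x/\jb x,\jb x^{-\theta})\in\R^{N+1}$. The next lemma shows that $I$ is regular up to infinity.

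\begin{lemma}\label{lem-lip}
For $0<t\le1/2$, $t'\in[t/2,2t]$ and $x,y,x',y'\in\R^N$,
\[
|I(t,x,y)-I(t',x',y')|\le t^{-C}\big(|t-t'|+|\Theta(x)-\Theta(x')|+|\Theta(y)-\Theta(y')|\big).
\]
Moreover, $\partial_tS+a(x)|\nabla_xS|^2=V(x)$ for each $y$ and almost all $(t,x)$.
\end{lemma}

\begin{proof}
The function $S$ is symmetric in $x,y$. It is locally Lipschitz continuous, as one sees by rescaling time and appending short segments to a minimizer. Let $x\neq0$ and let $S(\cdot,\cdot,y)$ be differentiable at $(t,x)$. The first variation formula gives $\partial_tS=E$ and $\nabla_xS=-p(0)$. With \eqref{energy}, this proves the last assertion.

By Lemma \ref{lem-min}(i), $|\partial_tI|\le t^{-C}$ and $|x\wedge\nabla_xI|=\Lambda\le t^{-C}$. For $r=|x|\ge Ct^{-C}$, Lemma \ref{lem-min}(ii) gives
\[
|\partial_rI|=\bigg|\sqrt{\frac{V-E}a-\frac{\Lambda^2}{r^2}}-\sqrt{\frac Va}\bigg|\le C\big(|E|r^{-1-\kappa}+\Lambda^2r^{-1-\xi}\big).
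\]
For smaller $|x|$, \eqref{energy} bounds $|\nabla_xI|$ by a power of $1/t$. Hence, with $K=t^{-C}$,
\[
|\partial_rI|\le K\jb x^{-1-\theta},\qquad |\nabla_xI|\le K\jb x^{-1}\quad\text{a.e.}
\]
Integration along rays shows that the oscillation of $I(t,\cdot,y)$ is at most $CK$. This settles the case $|\Theta(x)-\Theta(x')|\ge c$.

Otherwise, either both points lie in $B_2$, or both lie in the same component of $\R^N\setminus B_1$. In the first case we integrate along a segment. In the second we integrate along a radial segment and a circular arc, and obtain the bound
\[
CK\Big(\big||x|^{-\theta}-|x'|^{-\theta}\big|+\Big|\frac x{|x|}-\frac{x'}{|x'|}\Big|\Big).
\]
In both cases the increment is at most $CK|\Theta(x)-\Theta(x')|$. The variable $y$ is treated by symmetry.
\end{proof}

\subsection{Two-sided estimates}
We first allow a loss which depends on $x$ and $y$.

\begin{proposition}\label{prop-off}
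For $0<t\le1/2$ and $x,y\in\R^N$,
\[
M^{-C}e^{-S(t,x,y)}\le k_\mu(t,x,y)\le M^Ce^{-S(t,x,y)} .
\]
\end{proposition}

\begin{proof}
Let $\delta=M^{-C_1}$, with $C_1$ large. By Lemma \ref{lem-lip}, $S$ changes by at most $1$ when each of its arguments moves by at most $\delta$.

\emph{Step 1. The upper bound.} Let $\psi(s,z)=S(s+\delta^2,z,x)$, and let $u$ solve $u_s=\A u$ with $u(0)=\chi_{B_\delta(x)}$. Integration by parts and Lemma \ref{lem-lip} give
\[
\frac d{ds}\int u^2e^{2\psi}d\mu\le2\int u^2e^{2\psi}\big(\partial_s\psi+a|\nabla\psi|^2-V\big)d\mu=0 .
\]
We have $\psi(0,\cdot)\le2$ in $B_\delta(x)$, and $\psi\ge S(t,x,y)-1$ in $[t-2\delta^2,t]\times B_\delta(y)$. Hence
\[
\int_{B_\delta(x)}\int_{B_\delta(y)}k_\mu(s,z,z')\,d\mu(z')\,d\mu(z)\le Ce^{-S(t,x,y)},\qquad s\in[t-2\delta^2,t].
\]
Applying \eqref{L1} in each space variable, we get the upper bound.

\emph{Step 2. A subsolution.} Let $\gamma$ be a minimizer for $S(t,x,y)$, and set
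\[
w=w_0+\frac1{s+\delta^2},\qquad \sigma=c_1\sqrt{A/w}.
\]
Since $\ell^2E_*\ge1$ and $\alpha<\beta+2$, we have $A\le2\ell^2(\ell^\beta+E_*)$. So we can fix $c_1>0$ such that $\sigma\le\ell/4$ and $\sigma(0)^2\le a(x)\delta^2$. From $|\dot\gamma|\le C\ell w_0$ we get $|\dot\sigma|\le Cw\sigma$. Also, $a\asymp A$ in $B_\sigma(\gamma)$.

Let $\zeta$ be smooth, with values in $[0,1]$, equal to $0$ in $[0,1]$ and to $1$ in $[2,\infty)$. Put $\tilde p=\zeta(r\sqrt{E_*})\,p$, $\eta=z-\gamma(s)$ and $\chi(u)=(1-|u|^2)_+^3$. Define
\[
v(s,z)=\Xi(s,z)\,\chi(\eta/\sigma),\qquad \Xi(s,z)=\exp\Big(-\int_0^s(L+C_2w)\,ds'-\tilde p\cdot\eta\Big).
\]
A direct computation gives, for almost every $s$,
\[
\Xi^{-1}(\partial_s-\A)v=(R_1-C_2w)\chi+R_2\cdot\nabla\chi-a(z)\sigma^{-2}\Delta\chi .
\]
Here $\chi$ and its derivatives are evaluated at $\eta/\sigma$, and
\[
R_1=-L-\dot{\tilde p}\cdot\eta+\tilde p\cdot\dot\gamma-a(z)|\tilde p|^2+V(z),\qquad
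R_2=\frac{2a(z)\tilde p-\dot\gamma}\sigma-\frac{\dot\sigma\eta}{\sigma^2}.
\]
We claim that $|R_1|+|R_2|\le Cw$ when $|\eta|\le\sigma$.

If $r\sqrt{E_*}>2$, then $\tilde p=p$ and $r\ge2\ell/3$. By \eqref{ham},
\[
R_1=\big[V(z)-V(\gamma)-\nabla V(\gamma)\cdot\eta\big]-|p|^2\big[a(z)-a(\gamma)-\nabla a(\gamma)\cdot\eta\big].
\]
Taylor's formula and \eqref{energy} give
\[
|R_1|\le C(\ell^\beta+E_*)\frac{\sigma^2}{\ell^2}\le Cw,\qquad |R_2|\le C\frac{|p|A}\ell+Cw\le Cw .
\]
If $r\sqrt{E_*}\le2$, then $\ell\asymp E_*^{-1/2}$, $A\asymp1$ and $w_0\asymp E_*$. Moreover $V(z)\le C$, $|\dot\gamma|+|\tilde p|\le CE_*^{1/2}$ and, by \eqref{ham}, $|\dot{\tilde p}|\le CE_*^{3/2}$. So each term of $R_1$ and $R_2$ is $O(w)$. The claim is proved.

Write $\chi=X^3$, with $X=1-|\eta/\sigma|^2\in[0,1]$. Then $|\nabla\chi|\le6X^2$ and $\Delta\chi=24X-(24+6N)X^2$. Since $a(z)\sigma^{-2}\asymp w$,
\[
\Xi^{-1}(\partial_s-\A)v\le w\big((C-C_2)X^3+CX^2-cX\big).
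\]
This is nonpositive if $C_2$ is large.

\emph{Step 3. The lower bound.} If $C_1$ is large, then $|\tilde p(0)|\sigma(0)\le1$. So \eqref{L2} gives $k_\mu(\delta^2,x,\cdot)\ge M^{-C}v(0,\cdot)$. The function $v$ is a compactly supported Lipschitz continuous subsolution. By the weak maximum principle and Lemma \ref{lem-min}(iii),
\begin{align*}
k_\mu(t+\delta^2,x,y)&\ge M^{-C}v(t,y)=M^{-C}\exp\Big(-S(t,x,y)-C_2\int_0^tw\,ds\Big)\\
&\ge M^{-C}e^{-S(t,x,y)} .
\end{align*}
The same construction, with $t-\delta^2$ in place of $t$, completes the proof.
\end{proof}

\begin{theorem}\label{thm-off}
Let $N\ge1$ and $\beta>|\alpha-2|$. Then \eqref{off} holds for $0<t\le1/2$ and all $x,y\in\R^N$. For $t\ge1/2$,
\[
k(t,x,y)\asymp e^{\lambda_0t}\phi(x)\phi(y)/a(y).
\]
\end{theorem}

\begin{proof}
By \eqref{phi}, estimate \eqref{off} is equivalent to $|\log q+I|\le C\log(1/t)$. Proposition \ref{prop-off} gives $|\log q+I|\le C\log M$. We remove the dependence on $x,y$ by using \eqref{CK} with a very small $s$. Let $K=t^{-C}$ be the constant of Lemma \ref{lem-lip}, and let $s=t^{C_3}$ with $C_3$ large. In particular $s\le t/4$ and $Ks\le1$.

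\emph{Step 1.} For every $\lambda>0$ there is $C_\lambda$ such that
\begin{equation}\label{mom}
\int\jb z^\lambda\,dm_{s,x}(z)\le C_\lambda s^{-\lambda/\kappa},\qquad x\in\R^N .
\end{equation}
Indeed, by Theorem \ref{thm-best}(i) and \eqref{phi}, the integral over $\{|z|>R\}$ is at most $C_\lambda\exp(Cs^{-b}-cR^\xi)$. Take for $R$ a large multiple of $s^{-1/\kappa}$.

\emph{Step 2.} We show that
\begin{equation}\label{expmom}
\int e^{2K|\Theta(z)-\Theta(x)|}\,dm_{s,x}(z)\le C,\qquad x\in\R^N .
\end{equation}
Let $\mathcal Lu=\phi^{-1}(\A-\lambda_0)(\phi u)=a\Delta u+2a(\phi'/\phi)\partial_ru$. Let $f$ be a component of $\pm\Theta$, and let $g=\jb x^{-\theta/2}$. We have $|\nabla f|^2+|\Delta f|\le C\jb x^{-2}$ and $|\partial_rf|\le C\jb x^{-1-\theta}$. Since $a\phi'/\phi\sim-\sqrt{aV}$ and $\theta\le\xi$,
\[
|\mathcal Lf|+a|\nabla f|^2+a|\nabla g|^2\le C\jb x^{\kappa-\theta},\qquad \mathcal Lg\ge c\jb x^{\kappa-\theta/2}-C .
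\]
For $H=2(N+1)K$ and $u=e^{Hf-g}$ it follows that
\[
\mathcal Lu\le\big(CH^2\jb x^{\kappa-\theta}-c\jb x^{\kappa-\theta/2}+C\big)u\le H^{C}u .
\]
The maximum principle gives $\int u\,dm_{s,x}\le e^{sH^C}u(x)$. For large $C_3$ we have $sH^C\le1$. As $0\le g\le1$, we get $\int e^{H(f-f(x))}dm_{s,x}\le e^2$. Summing over the $2(N+1)$ choices of $f$ proves \eqref{expmom}.

\emph{Step 3.} By Proposition \ref{prop-off} and Lemma \ref{lem-lip},
\[
\Psi(z,z')^{-1}\le q(t-2s,z,z')\,e^{I(t,x,y)}\le\Psi(z,z'),
\]
where
\[
\Psi(z,z')=\big(\jb z\jb{z'}/t\big)^C\,e^{K|\Theta(z)-\Theta(x)|+K|\Theta(z')-\Theta(y)|}.
\]
By \eqref{mom}, \eqref{expmom} and the Cauchy--Schwarz inequality, $\iint\Psi\,dm_{s,x}\,dm_{s,y}\le t^{-C}$. By Jensen's inequality, the integral of $\Psi^{-1}$ is at least $t^C$. Now \eqref{CK} gives \eqref{off}.

Finally, $I(1/2,\cdot,\cdot)$ is bounded, by Lemma \ref{lem-lip}. So $q(1/2,\cdot,\cdot)\asymp1$, and \eqref{CK} extends this to all $t\ge1/2$.
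\end{proof}

\subsection{The anharmonic oscillator}
For $\alpha=0$ the action is strictly convex in the path, and we can find the exact prefactor for all $x,y$.

\begin{theorem}\label{thm-zero}
Let $\alpha=0$ and $\beta>2$, so that $\A=2\Delta-V$, and let $\varepsilon=\min\{1,\beta-2\}/8$. Let $\gamma$ be the minimizer in \eqref{S}. Let the matrix function $\mathcal J$ solve $\ddot{\mathcal J}=4D^2V(\gamma)\mathcal J$, with $\mathcal J(0)=0$ and $\dot{\mathcal J}(0)=\mathrm{Id}$. Then, as $t\to0$, uniformly in $x,y\in\R^N$,
\[
k(t,x,y)=(1+O(t^\varepsilon))\det(8\pi\mathcal J(t))^{-1/2}\,e^{-S(t,x,y)} .
\]
\end{theorem}

\begin{proof}
We have $\ddot\gamma=4\nabla V(\gamma)$. The Feynman--Kac and Cameron--Martin formulas give
\[
k(t,x,y)=(8\pi t)^{-N/2}e^{-S(t,x,y)}\,\EE\, e^{-\int_0^tU(s,\eta_s)ds},
\]
where $U(s,z)=V(\gamma_s+\sqrt2z)-V(\gamma_s)-\sqrt2\,\nabla V(\gamma_s)\cdot z\ge0$.

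Where $r=|\gamma|$ is positive, it satisfies $\ddot r\ge4\beta r^{\beta-1}$. So, if $r(s)>0$ and $\dot r(s)\ge0$, then $\dot r^2\ge8(r^\beta-r(s)^\beta)$ in $[s,t]$, whence $t-s\le Cr(s)^{-\kappa}$. If $\dot r(s)\le0$ we reverse time. Thus $r(s)^\kappa\le C/\bar s$.

Consequently $\omega=D^2V(\gamma)$ satisfies $0\le\omega\le C\bar s^{-2}$. Taylor's formula gives $|U-\omega z\cdot z|\le C\bar s^{-2}|z|^{2+8\varepsilon}$ for $|z|\le1$. This is at most $C\bar s^{\,\varepsilon-1}$ if $|z|\le\bar s^{1/2-\varepsilon}$. We conclude by Proposition \ref{prop-A} with $H=1$.
\end{proof}

\appendix
\section{A uniform version of Laplace's method}
Let $0<t\le1$ and $\varepsilon\in(0,1/2)$. Let $\eta$ be the Brownian bridge in $\R^n$ on $[0,t]$, whose components have variance $2s(t-s)/t$. For $u\in(0,t/2]$, let $\mathcal T_u$ be the event that $|\eta_s|\le\bar s^{1/2-\varepsilon}$ whenever $\bar s\le u$.

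We use two classical facts. The first is the Cameron--Martin determinant formula (see \cite{DT,Sim}). If $\omega$ is continuous on $[0,t]$, with values in the nonnegative symmetric matrices, then
\begin{equation}\label{GY}
Z:=\EE\,e^{-\int_0^t\omega\eta\cdot\eta\,ds}=\Big(\frac{t^n}{\det\mathcal J(t)}\Big)^{1/2},
\end{equation}
where $\ddot{\mathcal J}=4\omega\mathcal J$, $\mathcal J(0)=0$ and $\dot{\mathcal J}(0)=\mathrm{Id}$. The second is Anderson's inequality \cite{An}. If two centered Gaussian measures have ordered covariances, the one with the smaller covariance gives at least as much mass to each closed symmetric convex set.

\begin{proposition}\label{prop-A}
Let $B\ge1$ and let $\omega$ be as above, with $\omega\le B\bar s^{-2}$. Let $U:[0,t]\times\R^n\to(-\infty,\infty]$ be a Borel function and $H\ge0$ a random variable. Assume that
\begin{enumerate}
\item[\rm(i)] $U\ge-B\bar s^{\,\varepsilon-1}$ everywhere, and $|U(s,z)-\omega z\cdot z|\le B\bar s^{\,\varepsilon-1}$ if $|z|\le\bar s^{1/2-\varepsilon}$;
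\item[\rm(ii)] $|H-1|\le Bt^\varepsilon$ on $\mathcal T_{t/2}$, and $H\le Bu^{-B}$ on $\mathcal T_u$ for every $u\in(0,t/2]$.
\end{enumerate}
Then
\[
\EE\Big[He^{-\int_0^tU(s,\eta_s)ds}\Big]=(1+O(t^\varepsilon))Z,
\]
with a constant which depends only on $n$, $\varepsilon$ and $B$.
\end{proposition}

\begin{proof}
In this proof $C$ and $c$ depend only on $n$, $\varepsilon$ and $B$. For $j\ge1$ put $u_j=2^{-j}t$ and $\mathcal B_j=\mathcal T_{u_{j+1}}\setminus\mathcal T_{u_j}$. By the law of the iterated logarithm, $\mathcal T_{t/2}$ and the events $\mathcal B_j$ form a partition, up to a null set.

On $\mathcal T_{t/2}$, assumptions (i) and (ii) give
\[
He^{-\int U}=(1+O(t^\varepsilon))\,e^{-\int\omega\eta\cdot\eta}.
\]
On $\mathcal B_j$, both $He^{-\int U}$ and $e^{-\int\omega\eta\cdot\eta}$ are at most $Cu_j^{-B}\Gamma_j$, where
\[
\Gamma_j=\exp\Big(-\int_{\{\bar s\le u_{j+1}\}}\omega\eta\cdot\eta\,ds\Big).
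\]
It therefore suffices to prove that $\sum_ju_j^{-B}\,\EE[\Gamma_j;\mathcal B_j]\le CtZ$.

Let $Z_j=\EE\Gamma_j$ and $d\mathbb P_j=Z_j^{-1}\Gamma_j\,d\mathbb P$. This is a centered Gaussian measure whose covariance is at most that of the bridge. In particular $\EE_j|\eta_s|^2\le2n\bar s$. By Jensen's inequality,
\[
\frac Z{Z_j}=\EE_j\exp\Big(-\int_{\{\bar s>u_{j+1}\}}\omega\eta\cdot\eta\,ds\Big)\ge\exp\Big(-4nB\int_{u_{j+1}}^{t/2}\frac{ds}s\Big)=2^{-4nBj}\ge u_j^{4nB}.
\]
By Anderson's inequality and the Gaussian tail of the maximum of the bridge,
\[
\mathbb P_j(\mathcal B_j)\le\mathbb P\Big(\sup_{\bar s\le u_j}|\eta_s|>u_{j+1}^{1/2-\varepsilon}\Big)\le C\exp(-cu_j^{-2\varepsilon}).
\]
Hence
\[
u_j^{-B}\,\EE[\Gamma_j;\mathcal B_j]\le CZu_j^{-C}\exp(-cu_j^{-2\varepsilon})\le CZu_j .
\]
Since $\sum_ju_j=t$, the proof is complete.
\end{proof}

\end{document}
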